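\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Polynomial images of prescribed sizes]{Finite sets of integers with polynomial images of prescribed sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\ldots,f_r$ be pairwise inequivalent integer polynomials of degree $d$ in $n>(d-1)2^d$ variables. Suppose that their leading forms are nonsingular, and that no first partial derivative of a leading form vanishes at $(1,\ldots,1)$. It is shown that the sizes of the images of a finite set can be prescribed exactly and independently: for some $\varepsilon>0$ and all large integers $m_1,\ldots,m_r$ with $\max m_j\le(\min m_j)^{1+\varepsilon}$, subject only to a necessary parity condition, there is a finite set $A$ of positive integers with $|f_j(A)|=m_j$ for every $j$. For these polynomials this solves the comparison problems of Nathanson, O'Bryant, Orosz, Ruzsa, and Silva, which had been answered for linear forms.
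\end{abstract}

\maketitle

\section{Images of one set under several polynomials}

All polynomials in this paper have integer coefficients and $n\geq 2$ variables. For sets $A_1,\ldots,A_n$ we write
\[
f(A_1,\ldots,A_n)=\{f(a_1,\ldots,a_n): a_i\in A_i\},
\]
and we abbreviate $f(A,\ldots,A)$ to $f(A)$. The best known question about such images is whether $A+A$ or $A-A$ is the larger set, and the answer depends on $A$. Nathanson, O'Bryant, Orosz, Ruzsa, and Silva~\cite{NOORS} proved that the same is true for any two essentially different binary linear forms. They asked what happens for arbitrary polynomials $f$ and $g$ in the same variables (see also Nathanson~\cite[Section 5]{Nat09}).

\begin{problem}\label{prob1}
Are there finite sets $A,B,C$ of positive integers, with $|C|>1$, for which
\[
|f(A)|>|g(A)|,\qquad |f(B)|<|g(B)|,\qquad |f(C)|=|g(C)|\ ?
\]
\end{problem}

\begin{problem}\label{prob2}
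Can the ratio $|f(A)|/|g(A)|$ be arbitrarily large? Can it equal $1$ for arbitrarily large sets?
\end{problem}

Inequalities between linear forms are now well understood. Iyer, Lazarev, Miller, and Zhang~\cite{ILMZ} treated forms with coefficients $\pm1$. Kravitz~\cite{Kra}, extending constructions of Haight~\cite{Hai} and Ruzsa~\cite{Ruz} (cf.\ Nathanson~\cite{Nat18}), determined all pairs of linear forms with $|f(A)|\le|g(A)|$ for every $A$, and Pebody~\cite{Peb} found all possible strict orderings of the image sizes of several linear forms. Certain differences of sumset sizes can be prescribed exactly (Martin and O'Bryant~\cite{MO}, Fox, Kravitz, and Zhang~\cite{FKZ}). Mili\'cevi\'c~\cite{Mil} compared $x-y$ with some quadratic polynomials on sets of congruence classes. We know of no general result for nonlinear polynomials on sets of integers.

Some hypothesis on the polynomials is unavoidable.

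\begin{theorem}\label{thm:undecidable}
No algorithm decides Problem~\ref{prob1} for all pairs of polynomials.
\end{theorem}

\begin{proof}
No algorithm decides whether a polynomial $P(x_1,\ldots,x_k)$ has an integer zero~\cite{Mat}. After replacing each variable by a difference of two variables, we may assume that $P$ has a zero with all coordinates at least $3$ if it has a zero at all. The polynomial $(x+y)^2+x$ is injective on pairs of positive integers. By iterating it we obtain a polynomial $\pi$ that is injective on $(k+2)$-tuples of positive integers. Let
\begin{align*}
f&=\pi\bigl(x_1,\ldots,x_k,\,z,\,1+y(P^2+(z-1)^2)\bigr),\\
g&=\pi\bigl(x_1,\ldots,x_k,\,z,\,1+y(P^2+(z-2)^2)\bigr).
\end{align*}
If $P$ has no zero, then $f$ and $g$ are injective on tuples of positive integers, and $|f(A)|=|g(A)|$ for every set $A$ of positive integers. Otherwise, let $E$ be the set of coordinates of a zero with $\min E\geq3$. The sets $A=E\cup\{2\}$, $B=E\cup\{1\}$, and $C=\{3,4\}$ satisfy the conditions of Problem~\ref{prob1}.
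\end{proof}

Let $[n]=\{1,\ldots,n\}$ and $\one=(1,\ldots,1)$. For any map $\sigma:[n]\to[n]$, put
\[
x_\sigma=(x_{\sigma(1)},\ldots,x_{\sigma(n)})\quad\text{and}\quad f^\sigma(x)=f(x_\sigma).
\]
We call $f$ and $g$ \emph{equivalent} if $g^\sigma=\alpha f+\beta$ for a permutation $\sigma$ and rational numbers $\alpha\ne0$ and $\beta$. Equivalent polynomials have images of the same size. We call $f$ \emph{skew} if $f+f^\sigma$ is constant for some permutation $\sigma$. The form $x-y$ is an example. By Lemma~\ref{lem:equiv} below, a skew polynomial takes an odd number of values on every nonempty finite set.

Let $f$ have degree $d\geq1$ and leading form $f^*$. We call $f$ \emph{regular} if it involves all $n$ variables and $\nabla f^*$ has no zero in $\C^n\setminus\{0\}$. A regular polynomial is \emph{admissible} if
\begin{equation}\label{eq:admissible}
n>(d-1)2^d\qquad\text{and}\qquad \partial_if^*(\one)\neq0\quad\text{for all $i\in[n]$.}
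\end{equation}
Every linear form with nonzero coefficients is admissible. If $n>(d-1)2^d$, then so is every diagonal form of degree $d$ with nonzero coefficients, and so are all polynomials of degree $d$ outside a proper algebraic subset.

Our main result, Theorem~\ref{thm:main}, says that in a certain range the image sizes of inequivalent admissible polynomials satisfy no relation except parity. For polynomials $f_1,\ldots,f_r$ of the same degree it takes the following form (Theorem~\ref{thm:samedegree}). \emph{There is an $\varepsilon>0$ such that the system
\[
|f_1(A)|=m_1,\quad\ldots,\quad|f_r(A)|=m_r
\]
has a solution $A$ whenever the $m_j$ are large, $\max m_j\le(\min m_j)^{1+\varepsilon}$, and $m_j$ is odd for each skew $f_j$.} Thus every question in Problems~\ref{prob1} and~\ref{prob2} has a positive answer for such polynomials. For example, the numbers of values of
\[
x_1^2+\cdots+x_5^2,\qquad x_1^2+\cdots+x_4^2-x_5^2,\qquad x_1x_2+x_2x_3+\cdots+x_5x_1
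\]
on a single set can be any three large integers of comparable size. To our knowledge the result is new even for linear forms.

If only an inequality is wanted, then half as many variables suffice, and the second condition in~\eqref{eq:admissible} is not needed. Let $f$ be regular of degree $d$ with $n>(d-1)2^{d-1}$, and let $g$ be \emph{any} polynomial of degree at most $d$ that is not equivalent to $f$. Theorem~\ref{thm:pair} gives arbitrarily large sets with $|g(A)|\le|f(A)|^{1-\varepsilon}$. This covers all nondegenerate quadratic forms in three or more variables. The case $d=1$ is contained in~\cite{Kra}. We leave open the case of fewer variables, and the case $\deg g>\deg f$.

The proofs pass from congruence classes to integers, as does the proof in~\cite{NOORS}. Near a point $t\in\Z^n$, a polynomial is linear modulo $q^2$, and at a generic point inequivalent polynomials give different linear forms. Section~\ref{sec:local} controls the images of these forms modulo $q$, and Section~\ref{sec:birch} converts residues into integer values. To obtain exact sizes, we construct in Section~\ref{sec:exact} integers whose addition to $A$ changes one of the sets $f_j(A)$ and leaves all the others unchanged.

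We shall need two algebraic facts.

\begin{lemma}\label{lem:equiv}
Let $f$ be a regular polynomial.
\begin{enumerate}
\item[(i)] Suppose that $f^\sigma=\alpha f+\beta$ for a permutation $\sigma$. Then $f^\sigma=f$ or $f^\sigma=\beta-f$. In the second case $\beta=2f(a\one)$ for all $a$, and for every nonempty finite set $A$ we have $f(A)=\beta-f(A)$ and $|f(A)|$ is odd.
\item[(ii)] If $\deg h\le\deg f$ and $\partial_if\,\partial_jh=\partial_jf\,\partial_ih$ for all $i,j$, then $h=\alpha f+\beta$ for some rational numbers $\alpha$ and $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\sigma$ has finite order, the rational number $\alpha$ is a root of unity. Evaluation at $a\one$ gives $\beta=0$ if $\alpha=1$, and $\beta=2f(a\one)$ if $\alpha=-1$. In the second case $\nu\mapsto\beta-\nu$ is an involution of $f(A)$ with exactly one fixed point.

(ii) The leading form of a common factor of the $\partial_if$ divides every $\partial_if^*$. A nonconstant form has a nonzero complex zero, so the $\partial_if$ have no nonconstant common factor. Since $\partial_1f$ divides $\partial_jf\,\partial_1h$ for every $j$, it divides $\partial_1h$. The quotient $\alpha$ satisfies $\nabla h=\alpha\nabla f$, and comparison of degrees shows that $\alpha$ is constant.
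\end{proof}

\section{Linear forms that omit prescribed residues}\label{sec:local}

A \emph{type} is a pair $L=(u,\sigma)$, where $u\in\Z^n$ and $\sigma:[n]\to[n]$ is any map. We write $L(y)=u_1y_1+\cdots+u_ny_n$. For a system $R=(R_1,\ldots,R_n)$ of sets of congruence classes, let
\[
L(R)=\{L(y): y_i\in R_{\sigma(i)}\text{ for all }i\in[n]\}.
\]
The type is \emph{nondegenerate} if no $u_i$ is zero, and \emph{simple} if it is nondegenerate and $\sigma=\id$. Types $L=(u,\sigma)$ and $L'=(u',\sigma')$ are \emph{similar}, with ratio $\lambda\ne0$, if there is a permutation $\pi$ such that
\[
\sigma'(i)=\sigma(\pi(i))\quad\text{and}\quad u'_i=\lambda u_{\pi(i)}\qquad\text{for all }i\in[n].
\]
The equations $L=z$ and $L'=\lambda z$ are then also called similar. The same definitions apply modulo a prime $p$. Two types that are not similar remain so modulo all large primes.

\begin{lemma}\label{lem:random}
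Let $\cL$ be a finite set of nondegenerate types. Let $\cE$ be a finite set of equations $L=h$, where $L$ is a type and $h\in\Z$, such that $L$ is simple whenever $h=0$. For every large prime $p$ there are sets $R_1,\ldots,R_n\subseteq\Fp\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(i)] No equation $L=h$ in $\cE$, with $L=(u,\sigma)$, has a solution $y\neq0$ such that $y_i\in R_{\sigma(i)}\cup\{0\}$ for all $i$.
\item[(ii)] If $L\in\cL$, $z\in\Fp$, and the equation $L=z$ is not similar modulo $p$ to an equation in $\cE$, then $z\in L(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We assume that $p$ divides none of the nonzero coefficients and right sides. Let $v=\lfloor p^{1/n}\rfloor$ and $T=\lceil(\log p)^2\rceil$. We begin with empty sets and enlarge them in $T$ rounds, keeping (i) true.

In each round, choose independent uniformly distributed elements
\[
\xi_{c,i,w}\in\Fp\qquad(c,i\in[n],\ w\in[v]).
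\]
We call $\xi_{c,i,w}$ a \emph{candidate} for $R_c$. There are two kinds of \emph{relations} among the candidates. The first is the equation $\xi=0$ for a candidate $\xi$. The second is obtained from an equation $L=h$ in $\cE$, with $L=(u,\sigma)$, by substituting for each $y_i$ either an element of the current set $R_{\sigma(i)}\cup\{0\}$ or a candidate for $R_{\sigma(i)}$, with at least one candidate being used. We reject every candidate that is used in a true relation, and add the others to their sets. This preserves (i).

A relation is an affine equation in the candidates. If its linear part is zero, then it is false. Indeed, such a relation comes from a type that is not simple, and so $h\neq0$. If it were true, then it would remain true with every candidate replaced by $0$, contrary to (i). Note also that a given candidate is used in $O((Tv)^{n-1})$ relations.

Fix $L=(u,\sigma)$ and $z$ as in (ii). For $w\in[v]^n$, let $E_w$ be the event
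\[
\sum_{i=1}^nu_i\,\xi_{\sigma(i),i,w_i}=z.
\]
Each of these equations involves exactly $n$ candidates, and different $w$ give different sets of candidates. The events $E_w$ therefore have probability $1/p$ and are pairwise independent.

For every relation $\Phi$, the probability that both $E_w$ and $\Phi$ hold is at most $p^{-2}$. This is clear unless the linear part of $\Phi$ is a nonzero multiple of that of $E_w$. In that case $\Phi$ is of the second kind, and its $n$ places are filled by the $n$ candidates of $E_w$. The two equations are then inconsistent, because $L=z$ is not similar to an equation in $\cE$.

Put $\mu=v^n/p$, so that $\mu\to1$ as $p\to\infty$. Whatever the result of the earlier rounds, the probability that some $E_w$ holds with none of its candidates rejected is at least
\[
\mu-\frac{\mu^2}{2}-O\left(\frac{v^n(Tv)^{n-1}}{p^2}\right)=\frac12-o(1)\geq\frac13.
\]
Hence (ii) fails after $T$ rounds with probability at most $p|\cL|(2/3)^T<1$.
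\end{proof}

We use the lemma in three ways. Part (c) below plays the role of the power residues in~\cite{NOORS}, on which one form omits only $0$ and another omits nothing.

\begin{theorem}\label{thm:local}
Let $L_1,\ldots,L_r$ be simple types, no two similar, and let $\cS$ be a finite set of types, none similar to any $L_j$. Let $H$ be an integer such that $\sum_i|u_i|\le H$ for all these types, and let $\Omega=\{1,\ldots,2H+1\}$. For every large prime $p$ and every $j\in[r]$, each of the following conditions is satisfied by some system $R$ of nonempty subsets of $\Fp\setminus\{0\}$.
\begin{enumerate}
\item[(a)] $L_l(R)=\Fp$ for all $l$, and $L(R)\cap\Omega=\emptyset$ for all $L\in\cS$.
\item[(b)] $L_j(R)=\Fp\setminus\Omega$, and $L_l(R)=\Fp$ for $l\ne j$.
\item[(c)] $L_j(R)=\Fp\setminus\{0\}$, and the only solution of $L_j(y)=0$ with $y_i\in R_i\cup\{0\}$ is $y=0$. Moreover, $L_l(R)=\Fp$ for $l\neq j$, and $L(R)=\Fp$ for all nondegenerate $L\in\cS$.
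\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cL$ consist of $L_1,\ldots,L_r$ and the nondegenerate types in $\cS$. Apply Lemma~\ref{lem:random} with $\cE$ equal, in turn, to
\[
\{L=h:L\in\cS,\ h\in\Omega\},\qquad\{L_j=h:h\in\Omega\},\qquad\{L_j=0\},
\]
and observe that $L_j=z$ is similar to $L_j=h$ only when $z=h$.
\end{proof}

Next we amplify the omissions by the product construction of~\cite[Theorem 1]{NOORS}. The interval $\Omega$ is long enough to absorb the carries. Identify $\Fp$ with $\{0,\ldots,p-1\}$, and let $R_i^{[k]}$ be the set of classes modulo $p^k$ whose $k$ digits in base $p$ all belong to $R_i$. Put
\[
\rho_k(L,R)=p^{-k}\,|L(R^{[k]})|,\qquad \rho_0(L,R)=1.
\]

\begin{lemma}\label{lem:digits}
We have $\rho_{k+1}(L,R)\geq\rho_k(L,R)\rho_1(L,R)$. If $\sum_i|u_i|\le H$, $p>2H+1$, and $L(R)\cap\Omega=\emptyset$, then $\rho_k(L,R)\le(1-1/p)^k$.
\end{lemma}

\begin{proof}
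Appending a vector $y'$ of new digits changes $L(y)$ to $L(y)+p^kL(y')$. Thus each value modulo $p^k$ has at least $|L(R)|$ lifts that are values modulo $p^{k+1}$.

For the second statement, write $y=\sum_{e<k}p^ey^{(e)}$, where the $y^{(e)}$ are vectors of digits. The digit of $L(y)$ in position $e$ is congruent to $L(y^{(e)})+c_e$ modulo $p$, where
\[
c_e=\Bigl\lfloor p^{-e}\sum_{e'<e}p^{e'}L(y^{(e')})\Bigr\rfloor\in[-H,H].
\]
Since $L(y^{(e)})$ is not in $\Omega$ modulo $p$, none of the $k$ digits equals $H+1$.
\end{proof}

\section{An application of Birch's theorem}\label{sec:birch}

For a polynomial $G$, a prime $p$, and a $p$-adic integer $\nu$, consider the local density
\[
\chi_p(G,\nu)=\lim_{k\to\infty}p^{k(1-n)}\bigl|\{y\in(\Z/p^k\Z)^n:G(y)\equiv\nu\pmod{p^k}\}\bigr|.
\]
By Hensel's lemma,
\begin{equation}\label{eq:hensel}
\chi_p(G,\nu)=1\quad\text{if the reduction of $G$ modulo $p$ has degree $1$.}
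\end{equation}
Let $\|G\|$ be the largest absolute value of a coefficient of $G$. We quote the theorem of Birch~\cite{Bir} in the uniform version of van Ittersum~\cite[Theorem 2.15, Lemmas 2.2 and 2.11]{vI}.

\begin{theorem}[Birch, van Ittersum]\label{thm:birch}
Let $d\geq2$ and $n>(d-1)2^d$. There are positive constants $c$ and $C$, depending only on $n$ and $d$, with the following property. Let $\cB\subseteq[-1,1]^n$ be a cube of side less than $1$, and let $G$ be a regular polynomial of degree $d$. The image under $G^*$ of Lebesgue measure on $\cB$ has a bounded continuous density $\Psi_G$. For $P>\|G\|^C$ and $\nu\in\Z$, the number of $y\in\Z^n\cap P\cB$ with $G(y)=\nu$ is
\[
P^{n-d}\Bigl(\Psi_G(\nu/P^d)\prod_p\chi_p(G,\nu)+O\bigl(\|G\|^CP^{-c}\bigr)\Bigr),
\]
where the implied constant is independent of $G$ and $\nu$. Moreover, uniformly in $\nu$,
\begin{equation}\label{eq:euler}
\chi_p(G,\nu)=1+O_G(p^{-1-c}).
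\end{equation}
\end{theorem}

We call an admissible polynomial $f$ \emph{unobstructed} if $\chi_p(f,\nu)\geq1/2$ for all $p$ and $\nu$. In degree $1$ this means that the coefficients of $f^*$ are relatively prime.

\begin{lemma}\label{lem:normalize}
Let $f_1,\ldots,f_r$ be admissible. There are positive integers $a_0,M,c_1,\ldots,c_r$ such that the polynomials
\[
F_j(y)=\frac{f_j(a_0\one+My)-f_j(a_0\one)}{Mc_j}
\]
have integer coefficients and are admissible and unobstructed.
\end{lemma}

\begin{proof}
Choose $a_0$ with $\nabla f_j(a_0\one)\ne0$ for all $j$, and let $c_j$ be the greatest common divisor of the coordinates of this vector. By~\eqref{eq:hensel} and~\eqref{eq:euler}, there are only finitely many primes $p$ such that $\chi_p(f_j,\nu)<1/2$ for some $j$ and $\nu$. Let $M_0$ be divisible by these primes and by every $c_j$, and let $M=M_0^2$. Then $F_j$ has integer coefficients, $F_j^*$ is a multiple of $f_j^*$, and
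\[
F_j(y)\equiv c_j^{-1}\nabla f_j(a_0\one)\cdot y\pmod{M_0}.
\]
If $p\mid M$, then $\chi_p(F_j,\nu)=1$ by~\eqref{eq:hensel}. If $p\nmid M$, then the substitution is invertible modulo all powers of $p$, and $\chi_p(F_j,\nu)=\chi_p(f_j,f_j(a_0\one)+Mc_j\nu)\geq1/2$.
\end{proof}

From now on, an \emph{interval} $I$ is a closed subinterval of $[1/2,1]$ of positive length.

\begin{theorem}\label{thm:values}
Let $f$ be regular of degree $d$. There is an $\eta\in(0,1/2]$, depending only on $n$ and $d$, with the following property. Fix an interval $I$. Let $1\le Q\le N^\eta$, let $b\in\Z^n$ satisfy $\gcd(Q,\partial_1f(b),\ldots,\partial_nf(b))=1$, and let
\[
V=\{f(x):x\in\Z^n\cap(NI)^n,\ x\equiv b\pmod Q\}.
\]
The following statements hold for large $N$, uniformly in $Q$ and $b$.
\begin{enumerate}
\item[(a)] If $n>(d-1)2^{d-1}$, then $|V|\gg N^d/Q$.
\item[(b)] If $f$ is admissible and unobstructed, and $K$ is a fixed compact subset of the interior of $f^*(I^n)$, then $V$ contains every integer $\nu\equiv f(b)\pmod Q$ with $\nu/N^d\in K$.
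\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $0\le b_i<Q$. Fix a cube $\cB$ in the interior of $I^n$. In case (b), take it so large that $K$ lies in the image under $f^*$ of the interior of $\cB$.

Suppose first that $d=1$, and take $\eta=1/2$. Statement (a) follows by varying one coordinate. For (b), choose $\xi\in\cB$ with $f^*(\xi)=\nu/N$, and $x\equiv b\pmod Q$ with $x=N\xi+O(Q)$. Then $\nu-f(x)=Qk$ for an integer $k=O(1)$. Fix $v\in\Z^n$ with $f^*(v)=1$. The point $x+Qkv$ lies in $(NI)^n$ and represents $\nu$.

Now let $d\geq2$, and suppose for the moment that $n>(d-1)2^d$. Put
\[
G(y)=\frac{f(b+Qy)-f(b)}{Q}\qquad\text{and}\qquad P=\frac NQ.
\]
Then $\|G\|\ll Q^{d-1}$ and $G^*=Q^{d-1}f^*$, so that $\Psi_G(\tau)=Q^{1-d}\Psi_f(Q^{1-d}\tau)$. Let $\nu\equiv f(b)\pmod Q$. The local density of $G$ at $(\nu-f(b))/Q$ equals $\chi_p(f,\nu)$ if $p\nmid Q$. It equals $1$ if $p\mid Q$, because $G(y)\equiv\nabla f(b)\cdot y\pmod Q$. Also $f(b)=o(N^d)$, and $\Psi_f$ is uniformly continuous. If $\eta$ is small enough, Theorem~\ref{thm:birch} shows that the number of $x\in b+N\cB$ with $x\equiv b\pmod Q$ and $f(x)=\nu$ is
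\begin{equation}\label{eq:count}
N^{n-d}Q^{1-n}\Bigl(\Psi_f(\nu/N^d)\prod_{p\nmid Q}\chi_p(f,\nu)+o(1)\Bigr).
\end{equation}
All these points lie in $(NI)^n$.

If $f$ is unobstructed, then the product in~\eqref{eq:count} is bounded away from $0$, by~\eqref{eq:euler}. Since $\nabla f^*$ does not vanish on $\cB$, the implicit function theorem shows that $\Psi_f$ is positive on the image of the interior of $\cB$. It is therefore bounded away from $0$ on $K$, and (b) follows.

For (a), apply~\eqref{eq:count} to the regular polynomial $f(x)-f(x')$ in $2n>(d-1)2^d$ variables, with the cube $\cB\times\cB$, the vector $(b,b)$, and $\nu=0$. There are $\gg(N/Q)^n$ points $x\equiv b\pmod Q$ in $b+N\cB$, and $O(N^{2n-d}Q^{1-2n})$ pairs of them satisfy $f(x)=f(x')$. The Cauchy--Schwarz inequality gives $|V|\gg N^d/Q$.
\end{proof}

\section{Pairs of polynomials with $\deg g\le\deg f$}

Fix a point $t\in\Z^n$. For a system $S=(S_1,\ldots,S_n)$ of subsets of $\Z/q\Z$, an interval $I$, and $N\geq q^2$, define
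\[
A_i(S,I)=\{a\in\Z\cap NI: a\equiv t_i+qy\pmod{q^2}\text{ for some }y\in S_i\}.
\]
To a polynomial $f$ and a map $\sigma:[n]\to[n]$ we attach the type
\[
L_{f,\sigma}=(\nabla f(t_\sigma),\sigma).
\]
Taylor's formula gives
\begin{equation}\label{eq:taylor}
f(t_\sigma+qy)\equiv f(t_\sigma)+qL_{f,\sigma}(y)\pmod{q^2}.
\end{equation}
If $\deg f\le d$ and $A_i=A_i(S,I)$, it follows that
\begin{equation}\label{eq:upper}
|f(A_{\sigma(1)},\ldots,A_{\sigma(n)})|\ll|L_{f,\sigma}(S)|\,\frac{N^d}{q^2}.
\end{equation}
By the chain rule, the type $L_{g,\sigma}$ can be similar to $L_{f,\id}$ only if $\sigma$ is a permutation and the vectors $\nabla(g^\sigma)(t)$ and $\nabla f(t)$ are linearly dependent.

\begin{theorem}\label{thm:pair}
Let $f$ be a regular polynomial of degree $d$ in $n>(d-1)2^{d-1}$ variables, and let $g$ be a polynomial of degree at most $d$ in the same variables. If $g$ is not equivalent to $f$, then there exist $\varepsilon>0$ and arbitrarily large finite sets $A$ of positive integers such that
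\[
|g(A)|\le|f(A)|^{1-\varepsilon}.
\]
\end{theorem}

\begin{proof}
We may assume that $g$ is not constant. By Lemma~\ref{lem:equiv}(ii), we can choose $t\in\Z^n$ such that no $\partial_if(t)$ is zero, and such that $\nabla(g^\sigma)(t)$ and $\nabla f(t)$ are linearly independent for every permutation $\sigma$. Apply Theorem~\ref{thm:local}(a) to $L_1=L_{f,\id}$ and the set $\cS$ of all types $L_{g,\sigma}$, with a large prime $p$ that divides no $\partial_if(t)$. Let $R$ be the resulting system. For large $k$, put
\[
q=p^k,\qquad N=\lceil q^{2/\eta}\rceil,\qquad A=\bigcup_{i=1}^nA_i\bigl(R^{[k]},[1/2,1]\bigr).
\]

By Lemma~\ref{lem:digits}, $L_1(R^{[k]})=\Z/q\Z$. By~\eqref{eq:taylor} and Theorem~\ref{thm:values}(a) with $Q=q^2$, each of the $q$ classes $f(t)+qz$ modulo $q^2$ contains $\gg N^d/q^2$ elements of $f(A)$. Hence $|f(A)|\gg N^d/q$. On the other hand, Lemma~\ref{lem:digits} and~\eqref{eq:upper} give
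\[
|g(A)|\ll\left(1-\frac1p\right)^k\frac{N^d}{q}\ll N^{-c}\,|f(A)|
\]
for some $c>0$. Since $|f(A)|\ll N^d$, any $\varepsilon<c/d$ will do.
\end{proof}

\section{A local to global construction with exact sizes}\label{sec:exact}

\begin{lemma}\label{lem:greedy}
Let $W_1,\ldots,W_n$ be finite sets of integers, and let $\Delta$ be an integer with $0\le\Delta\le|f(W_1,\ldots,W_n)|$. There are sets $U_i\subseteq W_i$ such that
\[
\Delta-\Delta^{1-1/n}\le|f(U_1,\ldots,U_n)|\le\Delta.
\]
\end{lemma}

\begin{proof}
The case $\Delta=0$ is trivial. Begin with $U_i=W_i$, and suppose that the current image has size $v>\Delta$. Some $U_i$ has at least $v^{1/n}$ elements. For each value in the image, there is at most one element of $U_i$ whose removal destroys that value. We can therefore remove an element and retain at least $v-v^{1-1/n}\geq\Delta-\Delta^{1-1/n}$ values. Repeat this until at most $\Delta$ values remain.
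\end{proof}

In the main theorem the polynomials may have different degrees.

\begin{theorem}\label{thm:main}
Let $f_1,\ldots,f_r$ be pairwise inequivalent admissible polynomials in $n$ variables, of degrees $d_1,\ldots,d_r$. There are constants $0<\delta<\delta'<1$ with the following property. Let $N$ be sufficiently large, and let $m_1,\ldots,m_r$ be any integers such that
\begin{equation}\label{eq:window}
N^{d_j-\delta'}\le m_j\le N^{d_j-\delta}
\end{equation}
and $m_j$ is odd whenever $f_j$ is skew. Then there is a set $A\subseteq\{1,\ldots,N\}$ with
\[
|f_j(A)|=m_j\qquad\text{for }j=1,\ldots,r.
\]
\end{theorem}

\begin{proof}
The substitution of Lemma~\ref{lem:normalize} preserves inequivalence and skewness, and $|F_j(A)|=|f_j(\{a_0+Ma:a\in A\})|$. It changes $N$ by a bounded factor, which is absorbed by shrinking $[\delta,\delta']$. Thus we may assume that every $f_j$ is unobstructed. Let $\eta\le1/2$ be valid in Theorem~\ref{thm:values} for all $f_j$. Put $\omega_j=2$ if $f_j$ is skew and $\omega_j=1$ otherwise. For skew $f_j$, let $\beta_j$ be the constant in Lemma~\ref{lem:equiv}(i).

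\medskip\noindent\emph{Step 1. The point $t$.}
Call a map $\sigma:[n]\to[n]$ \emph{principal} for $f_j$ if it is a permutation with $f_j^\sigma=f_j$ or $f_j^\sigma=\beta_j-f_j$, and \emph{secondary} for $f_j$ otherwise. Choose $t\in\Z^n$ such that
\begin{enumerate}
\item[(T1)] the integers $t_1,\ldots,t_n$ are distinct;
\item[(T2)] $(\partial_if_j)(t_\sigma)\neq0$ for all $i$, $j$, and $\sigma$;
\item[(T3)] $f_j(t_\sigma)\ne f_j(t)$ whenever $f_j^\sigma\ne f_j$;
\item[(T4)] for every permutation $\sigma$, the vectors $\nabla(f_l^\sigma)(t)$ and $\nabla f_j(t)$ are linearly independent, unless $l=j$ and $\sigma$ is principal for $f_j$.
\end{enumerate}
This is possible because each condition fails only on a proper algebraic set. For (T2) this follows from~\eqref{eq:admissible} by restricting to the diagonal. For (T4) it follows from Lemma~\ref{lem:equiv}, with the polynomial of larger degree in the role of $f$.

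Let $L_j=L_{f_j,\id}$, and let $\cS$ be the set of all $L_{f_j,\sigma}$ with $j\in[r]$ and $\sigma$ secondary for $f_j$. These types are nondegenerate and satisfy the hypotheses of Theorem~\ref{thm:local}. All primes chosen below are distinct, are large enough for that theorem, and are so large that (T1)--(T3) remain true modulo each of them.

\medskip\noindent\emph{Step 2. The intervals and the primes.}
By~\eqref{eq:admissible}, there is an interval $I$ such that no $\partial_if_j^*$ vanishes on $I^n$. Let $J$ be its middle third, and let $\Lambda_j$ and $\Lambda_j'$ be the lengths of $f_j^*(I^n)$ and $f_j^*(J^n)$. The form $f_j^*$ is strictly monotone in each variable on $I^n$, so it does not attain its maximum or minimum at a point with a coordinate in $J$. Hence there is a compact set $K_j$ in the interior of $f_j^*(I^n)$ such that, for large $N$,
\begin{equation}\label{eq:interior}
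f_j(a)/N^{d_j}\in K_j\quad\text{whenever $a\in(NI)^n$ and some $a_i\in NJ$.}
\end{equation}

Fix $s$ such that $d_j(1-1/n)^{s-1}<1/2$ for all $j$. For each $j\in[r]$ and $\gamma\in[s]$, choose a prime $\ell_{j\gamma}$ and a system $R(\ell_{j\gamma})$ satisfying Theorem~\ref{thm:local}(c) for the index $j$. These primes will be used for the final corrections. Then fix $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
\kappa<\frac{\Lambda'_j}{8\Lambda_j\ell_{j\gamma}}\qquad\text{for all $j$ and $\gamma$.}
\end{equation}
Finally, choose a prime $p_0$ and a system $R(p_0)$ satisfying Theorem~\ref{thm:local}(a), and, for each $j\in[r]$, a prime $p_j>(2H+1)/\kappa$ and a system $R(p_j)$ satisfying Theorem~\ref{thm:local}(b) for the index $j$. None of these choices depends on $N$ or on the $m_j$.

Given $N$, let
\[
q=(p_0p_1\cdots p_r)^k\prod_{j,\gamma}\ell_{j\gamma},
\]
where $k$ is the largest integer for which $q^2\le N^\eta$. Then $q\asymp N^{\eta/2}$ and $k\gg\log N$. There is a constant $c\in(0,1/4]$ such that, for large $N$,
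\begin{equation}\label{eq:saving}
(1-1/p_j)^k\le N^{-3c}\qquad\text{for }j=0,1,\ldots,r.
\end{equation}
We take $\delta=\eta/2+c$ and $\delta'=\eta/2+2c$. The estimates below hold as $N\to\infty$, uniformly for $m_j$ in the range~\eqref{eq:window}.

\medskip\noindent\emph{Step 3. A set whose images are slightly too small.}
Let $k_0=k$, and let $k_1,\ldots,k_r$ be integers between $0$ and $k$, to be chosen shortly. Let $S_i$ be the set of $y\in\Z/q\Z$ such that
\begin{align*}
y\bmod\ell_{j\gamma}&\in R_i(\ell_{j\gamma})&&\text{for all $j\in[r]$ and $\gamma\in[s]$},\\
y\bmod p_j^{k_j}&\in R_i(p_j)^{[k_j]}&&\text{for $j=0,1,\ldots,r$}.
\end{align*}
The coefficients of our types are prime to $q$. By the Chinese remainder theorem, Lemma~\ref{lem:digits}, and~\eqref{eq:saving},
\begin{align}
|L_j(S)|&=q\,\rho_{k_j}(L_j,R(p_j))\prod_{\gamma=1}^s\left(1-\frac1{\ell_{j\gamma}}\right),\label{eq:principal}\\
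|L(S)|&\le qN^{-3c}\qquad\text{for }L\in\cS.\label{eq:secondary}
\end{align}
Put
\[
X_j=\omega_j\Lambda_j\,|L_j(S)|\,\frac{N^{d_j}}{q^2}.
\]
By~\eqref{eq:principal}, the number $X_j$ depends on $k_j$ but not on $k_l$ for $l\neq j$. If $k_j=0$, then $X_j\asymp N^{d_j-\eta/2}$, and so $X_j>m_j$. If $k_j=k$, then $X_j\ll N^{d_j-\eta/2-3c}=o(m_j)$. By Lemma~\ref{lem:digits}, increasing $k_j$ by $1$ multiplies $X_j$ by at least $1-(2H+1)/p_j>1-\kappa$. We choose the least $k_j$ for which $X_j\le(1-2\kappa)m_j$. Then
\begin{equation}\label{eq:tuned}
(1-3\kappa)m_j\le X_j\le(1-2\kappa)m_j.
\end{equation}

Let
\[
B_i=A_i(S,I),\qquad B=B_1\cup\cdots\cup B_n,\qquad V_j=f_j(B_1,\ldots,B_n).
\]
By~\eqref{eq:taylor}, the set $V_j$ lies in $|L_j(S)|$ classes modulo $q^2$, and its diameter is at most $(\Lambda_j+o(1))N^{d_j}$. By (T2) and Theorem~\ref{thm:values}(b), it contains all integers of these classes in $N^{d_j}K$, for any fixed compact subset $K$ of the interior of $f_j^*(I^n)$. Therefore,
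\begin{equation}\label{eq:V}
|V_j|=(1+o(1))\,\Lambda_j\,|L_j(S)|\,\frac{N^{d_j}}{q^2}.
\end{equation}

The set $f_j(B)$ is the union over all $\sigma$ of the sets $f_j(B_{\sigma(1)},\ldots,B_{\sigma(n)})$. The principal maps contribute $V_j$, together with $\beta_j-V_j$ if $f_j$ is skew. By (T3), these two sets lie in different classes modulo $q$. The secondary maps contribute $o(m_j)$ values, by~\eqref{eq:upper} and~\eqref{eq:secondary}. Thus $|f_j(B)|=X_j+o(m_j)$. By~\eqref{eq:tuned},
\begin{equation}\label{eq:deficit}
m_j=|f_j(B)|+\omega_j\Delta_j,\qquad\text{where }0\le\omega_j\Delta_j\le4\kappa m_j.
\end{equation}
Here $\Delta_j$ is an integer, since $m_j$ and $|f_j(B)|$ are both odd when $f_j$ is skew.

\medskip\noindent\emph{Step 4. Integers that affect only one image.}
Define $S_i^{j\gamma}$ by the same conditions as $S_i$, except that the condition modulo $\ell_{j\gamma}$ is replaced by $y\equiv0\pmod{\ell_{j\gamma}}$. Let
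\[
W_i^{j\gamma}=A_i(S^{j\gamma},J).
\]
By (T1), and because $0\notin R_i(\ell_{j\gamma})$, the sets $B_i$ and $W_i^{j\gamma}$ are pairwise disjoint. Choose arbitrary subsets $U_i^{j\gamma}\subseteq W_i^{j\gamma}$, and put
\[
A=B\cup\bigcup_{i,j,\gamma}U_i^{j\gamma},\qquad Y_{j\gamma}=f_j(U_1^{j\gamma},\ldots,U_n^{j\gamma}).
\]
We claim that
\begin{equation}\label{eq:exact}
|f_j(A)|=|f_j(B)|+\omega_j\sum_{\gamma=1}^s|Y_{j\gamma}|\qquad\text{for every }j.
\end{equation}

Fix $j$, and let $a\in A^n\setminus B^n$. Write $a=t_\sigma+qy$, where $\sigma(i)$ is the lower index of the set $B_{i'}$ or $U_{i'}^{l\gamma}$ that contains $a_i$. Let $L=L_{f_j,\sigma}$. We first show that
\begin{equation}\label{eq:absorb}
f_j(a)\in f_j(B)\quad\text{if $L(y)\bmod\ell\in L(R(\ell))$ for each of the primes $\ell=\ell_{l\gamma}$.}
\end{equation}
Indeed, $y_i$ satisfies the conditions that define $S_{\sigma(i)}$ at the primes $p_0,\ldots,p_r$. The hypothesis of~\eqref{eq:absorb} and the Chinese remainder theorem therefore give $y'_i\in S_{\sigma(i)}$ with $L(y')\equiv L(y)\pmod q$. Put $b=t_\sigma+qy'$. By~\eqref{eq:taylor}, we have $f_j(a)\equiv f_j(b)\pmod{q^2}$. By~\eqref{eq:interior}, (T2), and Theorem~\ref{thm:values}(b), there is an integer point $x\in(NI)^n$ with $x\equiv b\pmod{q^2}$ and $f_j(x)=f_j(a)$. This point belongs to $B^n$, which proves~\eqref{eq:absorb}.

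If $\sigma$ is secondary for $f_j$, then the hypothesis of~\eqref{eq:absorb} always holds, by Theorem~\ref{thm:local}(c). If $\sigma=\id$, then it holds unless $L_j(y)\equiv0\pmod{\ell_{j\gamma}}$ for some $\gamma$. In that case Theorem~\ref{thm:local}(c) forces $y\equiv0\pmod{\ell_{j\gamma}}$. Then $a_i\in U_i^{j\gamma}$ for every $i$, and $f_j(a)\in Y_{j\gamma}$. The other principal maps give the same values as the identity, or their reflections under $\nu\mapsto\beta_j-\nu$. If $f_j$ is skew, then this reflection preserves both $f_j(A)$ and $f_j(B)$. It follows that $f_j(A)$ is the union of $f_j(B)$, the sets $Y_{j\gamma}$, and, if $f_j$ is skew, the sets $\beta_j-Y_{j\gamma}$.

We must check that this union is disjoint. An element of $Y_{j\gamma}$ has the form $f_j(t)+qz$, where $z$ is divisible by $\ell_{j\gamma}$ and by no $\ell_{j\gamma'}$ with $\gamma'\ne\gamma$. So the sets $Y_{j1},\ldots,Y_{js}$ are pairwise disjoint. They are disjoint from $V_j$, for which $z$ is divisible by no $\ell_{j\gamma}$. By (T3), a value in $f_j(B_{\sigma(1)},\ldots,B_{\sigma(n)})$ can be congruent to $f_j(t)$ modulo $q$ only if $f_j^\sigma=f_j$. Since $f_j$ involves every variable, $\sigma$ is then a permutation, and the value lies in $V_j$. Hence $Y_{j\gamma}$ is disjoint from $f_j(B)$. In the skew case the same is true of $\beta_j-Y_{j\gamma}$ by symmetry, and (T3) shows that the reflected sets lie in a class modulo $q$ different from that of $f_j(t)$. This proves~\eqref{eq:exact}.

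\medskip\noindent\emph{Step 5. The correction.}
The proof of~\eqref{eq:V} applies equally to the system $S^{j\gamma}$ and the interval $J$. Since $|L_j(S^{j\gamma})|=|L_j(S)|/(\ell_{j\gamma}-1)$, we obtain
\[
\omega_j\,|f_j(W_1^{j\gamma},\ldots,W_n^{j\gamma})|=(1+o(1))\frac{\Lambda_j'X_j}{\Lambda_j(\ell_{j\gamma}-1)}\geq4\kappa m_j\geq\omega_j\Delta_j.
\]
Here we used~\eqref{eq:kappa}, \eqref{eq:deficit}, and the inequality $X_j\geq5m_j/8$, which follows from~\eqref{eq:tuned} because $\kappa<1/8$.

Fix $j$. For $\gamma=1,\ldots,s-1$ in turn, choose the sets $U_i^{j\gamma}$ by Lemma~\ref{lem:greedy}, with $\Delta$ equal to the current remainder $\Delta_j-\sum_{\gamma'<\gamma}|Y_{j\gamma'}|$. Each choice replaces the remainder $\Delta$ by a nonnegative integer that is at most $\Delta^{1-1/n}$. Since $\Delta_j\le N^{d_j}$, our choice of $s$ implies that the last remainder $\Delta'$ is $o(N^{1/2})$.

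Each set $W_i^{js}$ has $\gg N/q^2\geq N^{1/2}$ elements. Let $U_1^{js}$ have exactly $\Delta'$ elements, and let $U_2^{js},\ldots,U_n^{js}$ have one element each. For large $N$ the polynomial $f_j$ is strictly monotone in $x_1$ on $(NI)^n$, and so $|Y_{js}|=\Delta'$. Consequently,
\[
\sum_{\gamma=1}^s|Y_{j\gamma}|=\Delta_j.
\]
We make these choices for every $j$. By~\eqref{eq:deficit} and~\eqref{eq:exact}, the resulting set $A$ satisfies $|f_j(A)|=m_j$ for $j=1,\ldots,r$.
\end{proof}

\begin{theorem}\label{thm:samedegree}
Let $f_1,\ldots,f_r$ be pairwise inequivalent admissible polynomials of the same degree $d$ in $n$ variables. There exist $\varepsilon>0$ and $m_0$ with the following property. If $m_1,\ldots,m_r\geq m_0$ are integers with
\[
\max_jm_j\le\bigl(\min_jm_j\bigr)^{1+\varepsilon},
\]
then there is a finite set $A$ of positive integers with $|f_j(A)|=m_j$ for all $j$ if and only if $m_j$ is odd for every skew $f_j$.

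In particular, all the questions in Problems~\ref{prob1} and~\ref{prob2} have positive answers for every pair of inequivalent admissible polynomials of the same degree.
\end{theorem}

\begin{proof}
The parity condition is necessary by Lemma~\ref{lem:equiv}. Conversely, take $\delta$ and $\delta'$ from Theorem~\ref{thm:main}, and choose $\varepsilon>0$ with $(1+\varepsilon)(d-\delta')<d-\delta$. If $m_0$ is large, then $N=\lceil(\max_jm_j)^{1/(d-\delta)}\rceil$ satisfies~\eqref{eq:window}, and Theorem~\ref{thm:main} provides $A$.

For the last statement, let $k$ be any odd positive integer, and prescribe the sizes $(km,m)$, $(m,km)$, or $(m,m)$, where $m$ is odd and arbitrarily large.
\end{proof}

\end{document}
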